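\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\kk}{\mathsf k}
\newcommand{\qq}{\mathsf q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{When Is Adaptation Free under Differential Privacy?\\
Sharp Rates for Federated Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

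\begin{document}
\maketitle

\begin{abstract}
A density of unknown smoothness is to be estimated in $L_2$ from $m$ servers,
each of which holds $n$ observations and releases an $\eps$-differentially
private transcript. Cai, Chakraborty and Vuursteen stated that adaptation
always divides the effective sample size in the privacy term of the risk by
$\log(mn)$. We show that this factor can often be removed, and we determine the
true cost, up to constants, for all $m$, $n$ and $\eps\le1$.

Under central privacy adaptation is free. It is also free for every $m$ and $n$
if the servers speak in sequence, and two stages suffice. For one-shot protocols
the cost is an explicit number $K\le1+\frac23\log_2m$. It counts the resolution
levels at which privacy dominates the risk and a single server cannot detect the
signal, even without a privacy constraint. One protocol pays $K$ at the
corresponding smoothness values and nothing at the others, and we prove a
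matching lower bound. Its main ingredient lets a server act on the outcome of a
test that it could not release privately.
\end{abstract}

\section{Introduction}

Differential privacy \cite{DMNS} limits the influence of each individual on a
published analysis. Its effect on minimax rates is well understood in many
nonparametric problems when the smoothness is known. In practice the smoothness
is unknown, and a procedure has to adapt to it. Without privacy, adaptation in
integrated squared error is free \cite{Cai99,GN}. With privacy there is a new
difficulty. A finite budget must be shared among the resolution levels, and the
level that deserves most of it depends on the smoothness.

Adaptive private density estimators were constructed by Butucea, Dubois, Kroll
and Saumard \cite{BDKS} in the local model and by Lalanne and Gadat \cite{LG} in
the central model. Both lose logarithmic factors. Cai, Chakraborty and Vuursteen
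\cite{CCV} study the federated model, which contains these two. With $m$ servers
and $N=mn$ observations, their Theorem~2.1 gives
\begin{equation}\label{eq:ccv}
N^{-\frac{2\alpha}{2\alpha+1}}
+\Big(\frac{mn^2\eps^2}{\log N}\Big)^{-\frac{\alpha}{\alpha+1}}
\end{equation}
as the optimal adaptive rate for every configuration of servers. Their
Theorem~4.2 asserts the lower bound for sequential protocols too. To our
knowledge, \eqref{eq:ccv} is the best adaptive rate stated so far.

The budget need not be shared in advance, however. Detecting a signal is easier
than estimating it, so the data can be used to decide where the budget goes. In
this paper we find out exactly when this helps.

\subsection{Our contributions and related work}

\begin{itemize}
\item We remove the logarithm from \eqref{eq:ccv} in the central model, and for
all $m$ and $n$ in the sequential model. In particular, the lower bounds in
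Theorems~2.1 and~4.2 of \cite{CCV} do not hold in the generality stated.
\item For one-shot protocols we find the exact order $K$ of the cost of
adaptation, over the whole range of smoothness and Besov parameters in
Theorem~2.1 of \cite{CCV}. Every order between $1$ and $\log N$ occurs.
\item We prove a lower bound that holds at most of the smoothness values where a
cost is paid, and not only at the worst one.
\end{itemize}

The closest ideas come from estimation under communication constraints. Szab\'o
and van Zanten \cite{SvZ} showed that adaptation with minimal communication is
governed by whether the local machines can test the smoothness; see also
\cite{CW}. Kal, Szab\'o, Guhaniyogi, Pillai and Pati \cite{KSGPP} use a first
round of communication to estimate the energy of each level. We use both ideas.
Privacy adds the obstacle that the test itself spends budget, and a private local
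test may not exist. That interaction can improve locally private rates was shown
for quadratic functionals in \cite{BRS}.

Several other tools are borrowed. Summable level-by-level budgets appear in
\cite{BDKS}, and random signs in \cite{DJW}. Our final step is a form of linear
aggregation \cite{Nem}. Dimension-free bounds on Fisher information under privacy
are due to \cite{BCO,CCV24}, and the idea of sharing such a bound among
resolution levels is from \cite{CCV}. We combine it with Ingster's second moment
method \cite{IS}.

\subsection{Problem formulation}

Server $j\in\{1,\dots,m\}$ holds a sample $X^{(j)}$ of size $n$. All $N=mn$
observations are independent, with density $f$ on $[0,1]$. The server releases a
transcript $T^{(j)}$ in a standard Borel space, and the estimator $\hat f$ is a
function of the transcripts.

\begin{definition}
A \emph{one-shot} $(\eps,\delta)$-private protocol draws each $T^{(j)}$
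independently from a kernel $\kk_j(\cdot\mid X^{(j)})$ such that
$\kk_j(A\mid x)\le e^\eps\kk_j(A\mid x')+\delta$ for all events $A$ and all
$x,x'$ that differ in one observation. In a \emph{sequential} protocol, $\kk_j$
may also depend on $T^{(1)},\dots,T^{(j-1)}$, and the inequality is required for
every value of these.
\end{definition}

These are the two models of \cite{CCV}. There a server sees only its
predecessor's message, which is equivalent because messages can be forwarded.
Central privacy is the case $m=1$ and local privacy is the case $n=1$.

Fix $I=[\alpha_{\min},\alpha_{\max}]$ with $1/2<\alpha_{\min}<\alpha_{\max}$, and
let $\cB^\alpha$ be the set of densities in a Besov ball of smoothness $\alpha$
with $p\ge2$, as defined below. Put
\[
M=mn^2\eps^2,\qquad
\cR(\hat f,\alpha)=\sup_{f\in\cB^\alpha}\E_f\|\hat f-f\|_2^2,\qquad
\rho_\kappa^2(\alpha)=N^{-\frac{2\alpha}{2\alpha+1}}
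+\Big(\frac M\kappa\Big)^{-\frac{\alpha}{\alpha+1}}.
\]
The minimax rate for known $\alpha$ is $\rho_1^2(\alpha)$ \cite{CCV24,CCV}, and
\eqref{eq:ccv} is $\rho^2_{\log N}(\alpha)$. We ask how small $\kappa$ can be
when one protocol must serve all $\alpha\in I$.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the results. Section~\ref{sec:upper} constructs the
protocols and Section~\ref{sec:lower} derives the lower bounds.
Section~\ref{sec:disc} lists what remains open. The two appendices contain the
deferred proofs.

\subsection{Notation, definitions and assumptions}

Logarithms are to base $2$, and $\|\cdot\|$ is the Euclidean norm. We use a
boundary-corrected orthonormal wavelet basis $(\psi_{lk})_{l\ge l_0}$ of
regularity greater than $\alpha_{\max}$ \cite{CDV,GN}, with the scaling functions
included in level $l_0$. Level $l$ has $d_l\asymp2^l$ functions. Each is bounded
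by $C2^{l/2}$ and has support of length at most $C2^{-l}$, and every point lies
in at most $C$ of these supports. For $l>l_0$ we have $d_l=2^l$ and
$\int\psi_{lk}=0$. Write $\Psi_l=(\psi_{lk})_k$ and $f_l=\int f\Psi_l$.

Fix $R>0$, $p\in[2,\infty]$ and $q\in[1,\infty]$. The class $\cB^\alpha$ consists
of the densities for which the sequence $2^{l(\alpha+1/2-1/p)}\|(f-1)_l\|_p$ has
$\ell_q$ norm at most $R$. This is the usual wavelet form of the Besov norm,
centred at the uniform density. The upper bounds use only the consequences
\begin{equation}\label{eq:class}
\|f_l\|\lesssim2^{-l\alpha},\qquad\|f\|_\infty\lesssim1,
\end{equation}
so they also hold for the balls of \cite{CCV}. The lower bounds hold for any
Besov ball with the uniform density in its interior.

Constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $I$,
$R$ and the basis. We assume $0<\eps\le1$ and that $M$ exceeds a large constant.
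For bounded $M$ all the rates above are of order one.

\section{Main results}\label{sec:main}

Call $\alpha\in I$ \emph{blind} if
\begin{equation}\label{eq:blind}
N^{-\frac{2\alpha}{2\alpha+1}}<M^{-\frac{\alpha}{\alpha+1}}
<n^{-\frac{4\alpha}{4\alpha+1}},
\end{equation}
and let $\cA$ be the set of blind values. The first inequality says that privacy
dominates the risk. The last quantity is the squared \emph{non-private} testing
rate from $n$ observations \cite{IS}. So the second inequality says that a signal
of the size of the estimation error is invisible to a single server.

To express this in terms of resolution levels, put
\[
\lambda(\alpha)=\frac{\log M}{2\alpha+2},\qquad
\ell_1=\log(n\eps^2),\qquad \ell_2=\tfrac23\log(mn\eps^2).
\]
Then \eqref{eq:blind} is equivalent to $\ell_1<\lambda(\alpha)<\ell_2$. Define
\begin{equation}\label{eq:K}
\lambda_-=\ell_1\vee\lambda(\alpha_{\max}),\qquad
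\lambda_+=\ell_2\wedge\lambda(\alpha_{\min}),\qquad
K=1+(\lambda_+-\lambda_-)_+.
\end{equation}
The set $\cA$ is an interval of length $|\cA|\asymp(K-1)/\log M$. Since
$\ell_2=\frac23(\log m+\ell_1)$ and $\lambda_-\ge\ell_1\vee0$,
\begin{equation}\label{eq:Kbound}
K\le1+\tfrac23\log m\le m,\qquad\text{and also}\qquad K\le1+\tfrac13\log M.
\end{equation}

\begin{theorem}[One-shot protocols]\label{thm:one}\leavevmode
\begin{enumerate}
\item[(i)] There is a one-shot $(\eps,0)$-private protocol such that
\[
\cR(\hat f,\alpha)\lesssim
\begin{cases}\rho_1^2(\alpha),&\alpha\in I\setminus\cA,\\
\rho_K^2(\alpha),&\alpha\in\cA.\end{cases}
\]
\item[(ii)] Let $\delta\le\eps^2/m$ and $1\le\kappa\le K$. Every one-shot
$(\eps,\delta)$-private protocol satisfies
$\cR(\hat f,\alpha)\gtrsim\rho_\kappa^2(\alpha)$ for all $\alpha\in\cA$ outside a
set of Lebesgue measure at most $C\kappa/\log M$.
\end{enumerate}
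\end{theorem}

\begin{theorem}[Sequential protocols]\label{thm:seq}\leavevmode
\begin{enumerate}
\item[(i)] There is a two-stage sequential $(\eps,0)$-private protocol such that
$\cR(\hat f,\alpha)\lesssim\rho_1^2(\alpha)$ for all $\alpha\in I$.
\item[(ii)] If $\delta\le\eps^2/m$, every sequential $(\eps,\delta)$-private
protocol satisfies $\cR(\hat f,\alpha)\gtrsim\rho_1^2(\alpha)$ for all
$\alpha\in I$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:seq}(ii) is the non-adaptive lower bound, which we include for
completeness. Together the theorems identify $K$ as the one-shot cost of
adaptation.

\begin{corollary}\label{cor:cost}
Let $\delta\le\eps^2/m$ and $1\le\kappa\le K$. With infima over one-shot
$(\eps,\delta)$-private protocols,
\[
\inf_{\hat f}\sup_{\alpha\in I}\frac{\cR(\hat f,\alpha)}{\rho_K^2(\alpha)}\asymp1,
\qquad
\inf_{\hat f}\sup_{\alpha\in I}\frac{\cR(\hat f,\alpha)}{\rho_\kappa^2(\alpha)}
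\gtrsim\Big(\frac K\kappa\Big)^{1/3}.
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:one}(i). If $K$ is bounded, the lower bounds
follow from Theorem~\ref{thm:seq}(ii). Otherwise apply Theorem~\ref{thm:one}(ii)
with a small constant multiple of $K$. It gives
$\cR(\hat f,\alpha)\gtrsim\rho_K^2(\alpha)$ on at least half of $\cA$. There
$\rho_K^2/\rho_\kappa^2\asymp(K/\kappa)^{\alpha/(\alpha+1)}$, and
$\alpha/(\alpha+1)>1/3$.
\end{proof}

\subsection{Special cases: central, local and intermediate privacy}

If $m=1$ then $\cA$ is empty. If $n=1$ then $\cA=I$ and $K\asymp\log(N\eps^2)$.

\begin{corollary}
Let $\delta\le\eps^2/m$. Under central privacy the optimal adaptive rate is
\[
N^{-\frac{2\alpha}{2\alpha+1}}+(N\eps)^{-\frac{2\alpha}{\alpha+1}}.
\]
Under local privacy it is $(N\eps^2/\log(N\eps^2))^{-\alpha/(\alpha+1)}$ for
one-shot protocols and $(N\eps^2)^{-\alpha/(\alpha+1)}$ for sequential protocols.
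\end{corollary}

Between these extremes, take $\eps=n^{-1/2}$. Then $\alpha$ is blind exactly when
$m>n^{3/(4\alpha+1)}$. One-shot adaptation is therefore free with up to
$n^{3/(4\alpha_{\max}+1)}$ servers. With $\omega\ge1$ times that many,
$K\asymp1+\log\omega$.

One-shot adaptation is also free whenever $mn\eps^2\le1$, however large $m$ is.
This includes cases with $n\eps\to0$. In those cases the law of a transcript is
nearly the same under all densities, so no server can release an informative
test.

\subsection{Comparison with the rate \eqref{eq:ccv}}

Take $m=1$ and $\eps=n^{-1/2}$. By Theorem~\ref{thm:one}(i), the adaptive risk
divided by \eqref{eq:ccv} is $O((\log n)^{-1/3})$ uniformly over $I$, whereas
Theorem~2.1 of \cite{CCV} asserts that it has order one. The step that fails is
in Lemma~4.2 of that paper. The van Trees inequality involves the information
about level $l$ under a prior specific to $l$, and the lemma replaces these
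priors by a common one. A protocol that moves its budget in response to the data
can be fully informative about each level under that level's own prior.
Corollary~\ref{cor:cost} shows that \eqref{eq:ccv} is the right one-shot answer
when $K\asymp\log N$.

We do not use the upper bound of \cite{CCV} either. Its proof relies on
Lemma~A.3 there, which says that inclusion of symmetric convex bodies orders the
marginals of their uniform laws. This fails for $\{|x|+|y|\le1\}$ and its
intersection with a thin strip around the $x$-axis. Since $K\lesssim\log N$,
Theorem~\ref{thm:one}(i) supplies a proof that \eqref{eq:ccv} is attainable.

\section{Optimally adaptive private procedures}\label{sec:upper}

Only the levels $l_0\le l\le L^*:=\frac13\log M$ are estimated. For these,
$2^l\le N^{2/3}$. For real $l\ge0$ put
\[
\tau_l=\frac{2^l}N+\frac{4^l}M.
\]
This is the error at level $l$ when that level receives the whole budget.

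We divide the data into five disjoint \emph{batches}. If $m\ge5$, a batch is a
group of $m'=\lfloor m/5\rfloor$ consecutive servers. If $m<5$, a batch is
$\lfloor n/5\rfloor$ observations of the first server, and $m'=1$. In both cases
a batch has $m'\ge m/9$ servers, each with $\asymp n$ observations.

The symbol $\xi$ denotes fresh standard Laplace variables, or vectors of them. We
use the Laplace mechanism \cite{DMNS}: adding $\xi/\eps$ to a statistic whose
$\ell_1$ norm of change is at most $C$ when one observation changes gives
$(C\eps,0)$-privacy. It suffices to build $(C\eps,0)$-private protocols.
Multiplying every $\xi$ by $C$ then gives $(\eps,0)$-privacy and changes only the
constants in the risk bounds.

\subsection{Weighted releases and aggregation}

Let $\bar\Psi_l$ be the mean of $\Psi_l$ over $\asymp n$ observations of a
server. Given weights $w_l\ge0$ with $\sum_lw_l\lesssim1$, the \emph{release with
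weights $w$} is
\begin{equation}\label{eq:release}
\Big(w_l\bar\Psi_l+\frac{2^{l/2}}{n\eps}\,\xi_l\Big)_l.
\end{equation}
It is $C\eps$-private because $\|\Psi_l(x)\|_1\lesssim2^{l/2}$.

Our default weights are $g_l^{-2}$, where
\[
g_l=1+\dist\big(l,\{0,\ell_1,\ell_2,\ell_3,\lambda_-\}\big),\qquad
\ell_3=\tfrac23\log m.
\]
Thus $g_l\le1+l$, $\sum_lg_l^{-2}\lesssim1$, and $\sum_l2^{-g_l/8}\lesssim1$.
These weights are large near the boundaries between regimes. Away from the
boundaries, our tests will have a margin that is exponential in $g_l$, and this
absorbs any loss that is polynomial in $g_l$.

A \emph{default estimate} $V_l$ is $g_l^2$ times the batch average of the
releases with default weights. It is unbiased for $f_l$. For a unit vector $e$,
the variable $\langle e,\Psi_l(X)\rangle$ has second moment $O(1)$ and is bounded
by $C2^{l/2}\le C\sqrt N$. Rosenthal's inequality therefore gives
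\begin{equation}\label{eq:moment}
\E\langle e,V_l-f_l\rangle^6\lesssim v_l^3,\qquad
v_l:=\frac1N+\frac{g_l^42^l}M\le g_l^42^{-l}\tau_l.
\end{equation}

One batch is reserved for a default estimate $V$. From the other batches we form,
for each $l$, at most five \emph{candidate} vectors in $\R^{d_l}$. Let $F_l$ be
their span and $\Pi_l$ the orthogonal projection onto it. The final estimator has
coefficients
\begin{equation}\label{eq:estimator}
\hat f_l=\Pi_lV_l\,\one\{\|\Pi_lV_l\|^2>\tau_l\}\quad(l\le L^*),\qquad
\hat f_l=0\quad(l>L^*).
\end{equation}

\begin{lemma}\label{lem:agg}
Let $\Delta_l=\E\dist^2(f_l,F_l)$. For $f\in\cB^\alpha$ and every real
$\lambda\in[0,L^*]$,
\[
\E\|\hat f-f\|_2^2\lesssim2^{-2\alpha\lambda}+\tau_\lambda
+\sum_{l\le\lambda}\Delta_l.
\]
\end{lemma}

So it is enough that some candidate be accurate \emph{up to an unknown scalar
multiple}. This is what allows data-dependent weights.

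\subsection{Moving the budget: the sequential protocol}\label{sec:flags}

A \emph{flag vector} on a set $\cL$ of levels is a random $\pi\in[0,1]^\cL$. It
determines the weights
\[
\theta_l=\frac{\pi_l}{(1+S_l)^2},\qquad S_l=\sum_{h\in\cL,\,h>l}\pi_h.
\]
Since $\theta_l\le2/(1+S_l)-2/(1+S_l+\pi_l)$, telescoping gives
$\sum_l\theta_l\le2$. We call $\pi$ \emph{conservative} if
$\P(\pi_l>0)\lesssim2^{-g_l/2}$ for all $l\in\cL$ with $\|f_l\|^2\le\tau_l$. We
say that $\pi$ \emph{detects} $l$ if $\P(\pi_l<1)\lesssim2^{-g_l/2}$.

\begin{lemma}\label{lem:flags}
Let $f\in\cB^\alpha$ and $2^{-2\alpha\lambda}\lesssim\tau_\lambda$. Let $\pi$ be
conservative, and let $l\in\cL$ with $l\le\lambda$.
\begin{enumerate}
\item[(a)] $\E(1+S_l)^4\lesssim(1+\lambda-l)^4$.
\item[(b)] Suppose that $\pi$ is $\{0,1\}$-valued and detects $l$. Let each
server of a batch hold a flag vector with the law of $\pi$ and make the release
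with weights $\theta_l+g_l^{-2}$. Assume that the flags are jointly independent
of the observations and noise in these releases. Then the batch average $Y_l$
satisfies $\E\dist^2(f_l,\R Y_l)\lesssim(1+\lambda-l)^4\tau_l$.
\end{enumerate}
\end{lemma}

\paragraph{The sequential protocol.}
The first three batches produce default estimates $V,V',V''$. The fourth batch
uses the flags $\pi_l=\one\{\langle V_l',V_l''\rangle>2\tau_l\}$, on all levels,
to produce $Y$ as in Lemma~\ref{lem:flags}(b). The estimator is
\eqref{eq:estimator} with $F_l=\R Y_l$. The flags are functions of private
releases, so the protocol is $C\eps$-private.

\subsection{Local tests, announced and hidden}\label{sec:local}

In a one-shot protocol each server must compute its own flags. The constructions
of this subsection are used only when $M\le n^2$, and only on the levels
$l\ge\ell_1\vee\ell_2$. We divide these levels into
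\[
\cL_{\rm a}=\{l:\ l\ge\ell_1\vee\ell_2\vee\ell_3\},\qquad
\cL_{\rm h}=\{l:\ \ell_1\vee\ell_2\le l<\ell_3\}.
\]
Put $r=6(\alpha_{\max}+1)$ and
\[
\sigma_l^2=\frac1n+2^{-l}\tau_l,\qquad a_l=g_l^r\sigma_l,\qquad
\chi_l(x)=a_l\tanh(x/a_l),\qquad \cE_l=\sum_k(f_{lk}^2\wedge a_l^2).
\]
A server splits its observations into three parts of size $\asymp n$, with means
$\bar\Psi_l',\bar\Psi_l'',\bar\Psi_l'''$. From the first two it computes the
clipped energy statistic
\[
W_l=\sum_k\chi_l(\bar\Psi'_{lk})\,\chi_l(\bar\Psi''_{lk}).
\]
For a constant $\Gamma$, the \emph{announced} and \emph{hidden} flags are
\begin{align}
\pi_l&=\one\Big\{W_l+\frac{g_l^2a_l2^{l/2}}{n\eps}\,\xi_l>\Gamma\tau_l\Big\},
&&l\in\cL_{\rm a},\label{eq:announced}\\
\pi_l&=1\wedge(W_l/\tau_l-\Gamma)_+,&&l\in\cL_{\rm h}.\label{eq:hidden}
\end{align}

\begin{lemma}\label{lem:tests}
Changing one observation changes $W_l$ by at most $Ca_l2^{l/2}/n$, and the vector
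\eqref{eq:announced} is $C\eps$-private. There are constants $\Gamma,\Gamma'$
such that each of the two flag vectors is conservative and detects every level of
its set with $\cE_l\ge\Gamma'\tau_l$.
\end{lemma}

The announced flags are used as in Lemma~\ref{lem:flags}(b), with the third part
of the sample. This gives a candidate $Y_l$ for $l\in\cL_{\rm a}$.

The hidden flags contain no noise and are never released. Instead, the server
draws independent uniform signs $\zeta_l\in\{\pm1\}^{d_l}$ and sends
$(\zeta_l,Q_l)_{l\in\cL_{\rm h}}$, where
\begin{equation}\label{eq:Q}
Q_l=\theta_l\,\chi_l(t_l)+\frac{\xi_l}{n\eps},\qquad
t_l=2^{-l/2}\langle\zeta_l,\bar\Psi_l'''\rangle.
\end{equation}
The flags now enter only through their product with the small number
$\chi_l(t_l)$. For this reason they may be much more sensitive than a private
test could be. The candidate $H_l$ is the batch average of $2^{l/2}Q_l\zeta_l$.

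\begin{lemma}\label{lem:hidden}
The message \eqref{eq:Q} is $C\eps$-private. For $l\in\cL_{\rm h}$ with
$\E\theta_l>0$, and $\varrho=1\vee(\|f_l\|^2/\tau_l)$,
\[
\E\dist^2(f_l,\R H_l)\lesssim
\tau_l\Big\{\varrho^3g_l^{-4r}+\frac{1+\varrho2^{-l/2}}{(\E\theta_l)^2}\Big\}.
\]
\end{lemma}

\subsection{The one-shot protocol}

The five batches are used as follows.
\begin{enumerate}
\item The first produces the default estimate $V$.
\item The second produces a default estimate $U$. The candidates are $U_l$ and
its thresholded version $\check U_{lk}=U_{lk}\one\{|U_{lk}|>a_l\}$.
\item The third serves the at most $K$ levels in $[\lambda_-,\lambda_+]$. Each of
them is assigned $\lceil m'/K\rceil$ servers, cyclically. Since $K\le m\le9m'$,
no server gets more than ten levels. A server makes the release
\eqref{eq:release} with weight one on its levels and zero elsewhere. The
candidate $B_l$ is the average over the servers assigned to $l$.
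\item The fourth produces $Y_l$ for $l\in\cL_{\rm a}$, if $M\le n^2$.
\item The fifth produces $H_l$ for $l\in\cL_{\rm h}$, if $M\le n^2$.
\end{enumerate}
The estimator is \eqref{eq:estimator}. Every observation belongs to at most one
batch, so the protocol is $C\eps$-private. It does not use $\alpha$, $p$ or $q$.
The risk bounds for both protocols are proved in Appendix~\ref{app:upper}.

\section{Deriving the lower bounds}\label{sec:lower}

For $l_0<l\le L^*$, consider the densities $f_u=1+\langle u,\Psi_l\rangle$ with
$u\in[-b,b]^{2^l}$, where $b$ is small enough that $|f_u-1|\le1/2$. Give the
coordinates of $u$ independent priors with density $b^{-1}\cos^2(\pi u_k/(2b))$.
Let $\cI_l(u)$ be the trace of the Fisher information of the transcripts. Their
likelihood ratio $\E_0[\prod f_u(X_i^{(j)})\mid T]$ is a positive polynomial in
$u$, so the van Trees inequality \cite{GL} applies. It states that every
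estimator has Bayes risk
\begin{equation}\label{eq:vT}
\E\|\hat f-f_u\|_2^2\ge\frac{4^l}{\E\,\cI_l(u)+\pi^22^l/b^2}.
\end{equation}

We need to compare $\cI_l$ for different $l$ under different priors. The next
lemma makes this possible. It bounds the information by the mean of a bounded
function of the \emph{data}, and that function does not depend on $u$.

\begin{lemma}\label{lem:info}
Consider one server with an $(\eps,\delta)$-private kernel taking finitely many
values. There are functions $J_{l,i}\ge0$ on $[0,1]^{n-1}$, $1\le i\le n$,
depending only on the kernel, such that $\sum_lJ_{l,i}\le4\eps^2$ everywhere and
the information in this server's transcript is at most
\[
C\Big\{n\sum_{i=1}^n\E_uJ_{l,i}(X_{-i})+n\delta(n+2^l\log N)+\frac1N\Big\}.
\]
Here $X_{-i}$ is the server's sample without its $i$th observation.
\end{lemma}

If $\delta\le\eps^2/m$, then \eqref{eq:Kbound} and $2^l\le N^{2/3}$ give
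\begin{equation}\label{eq:rem}
m\Big\{n\delta(n+2^l\log N)+\frac1N\Big\}
\le\frac Mm+\frac{M2^l\log N}N+1\lesssim\frac MK.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:one}(ii)]
Call $l$ \emph{admissible} if $l_0<l\le\ell_2\wedge\frac13\log(M/\kappa)$. For
such $l$ take $b^2=c_0\kappa2^l/M$, with $c_0\le1$ a small constant. Then
$2^lb^2\le c_0$, so $|f_u-1|\le1/2$. We claim that the Bayes risk is at least
$c\kappa4^l/M$ for all but at most $3\kappa$ admissible levels.

Suppose first that the transcripts take finitely many values. Let $J^{(j)}_{l,i}$
be the functions of Lemma~\ref{lem:info} for server $j$, and put
\[
\omega_l=\frac1{4N\eps^2}\sum_{j,i}\int J^{(j)}_{l,i}(z)\,dz.
\qquad\text{Then}\qquad\sum_l\omega_l\le1.
\]
Let $\bar P$ be the law of $X_{-i}$ averaged over the prior, and let $P_0$ be the
uniform law on $[0,1]^{n-1}$. For independent draws $u,u'$ from the prior, the
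products $u_ku_k'$ are independent, symmetric and bounded by $b^2$. Hence
\[
1+\chi^2(\bar P,P_0)=\E(1+\langle u,u'\rangle)^{n-1}
\le\E e^{(n-1)\langle u,u'\rangle}\le\exp(2^ln^2b^4/2).
\]
The total variation distance is at most $1\wedge\sqrt{\chi^2}$, so it is at most
a constant times
\[
2^{l/2}nb^2\le\kappa2^{-3(\ell_2-l)/2}.
\]
The transcripts are independent given $u$, so their informations add. Since
$0\le J^{(j)}_{l,i}\le4\eps^2$, Lemma~\ref{lem:info} and \eqref{eq:rem} yield
\[
\E\,\cI_l(u)\lesssim M\Big(\omega_l+\kappa2^{-3(\ell_2-l)/2}+\frac1K\Big).
\]
At most $\kappa$ levels have $\omega_l>1/\kappa$. At most $1+\frac43\log\kappa$
admissible levels exceed $\ell_2-\frac43\log\kappa$. These two numbers sum to at
most $3\kappa$. At every other admissible level $\E\,\cI_l(u)\lesssim M/\kappa$,
and \eqref{eq:vT} gives the claim.

For general transcripts, take increasing finite partitions that generate the
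$\sigma$-field of each transcript space. Coarsening preserves privacy. By
martingale convergence, the finitely many Bayes risks converge to those of the
full transcripts. If more than $3\kappa$ of the limits were below $c\kappa4^l/M$,
the same would hold for a fine enough partition. The claim follows.

For $\alpha\in\cA$, let $l(\alpha)=\lfloor\log(M/\kappa)/(2\alpha+2)\rfloor$.
This level is admissible, because $l(\alpha)\le\lambda(\alpha)<\ell_2$ and $M$ is
large. At this level $b^2\le c_02^{-l(2\alpha+1)}$, so all $f_u$ lie in
$\cB^\alpha$ if $c_0\le R^2$. Unless $l(\alpha)$ is exceptional,
\[
\cR(\hat f,\alpha)\gtrsim\frac{\kappa4^{l(\alpha)}}M
\asymp\Big(\frac M\kappa\Big)^{-\frac\alpha{\alpha+1}}
\asymp\rho_\kappa^2(\alpha).
\]
The last step uses \eqref{eq:blind}. Finally $\log(M/\kappa)\asymp\log M$ by
\eqref{eq:Kbound}, so each level equals $l(\alpha)$ on a set of $\alpha$ of
measure at most $C/\log M$.
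\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}(ii)]
By Lemma~\ref{lem:info} and \eqref{eq:rem}, a private kernel with finitely many
values carries information at most $CM/m$. The score of a transcript is the
conditional mean of the score of the data. So martingale convergence extends this
bound to every private kernel.

Let $s_j$ be the score of $X^{(j)}$. In a sequential protocol
$\E[s_j\mid T]=\E[s_j\mid T^{(1)},\dots,T^{(j)}]$. These are martingale
differences, since $X^{(j)}$ is independent of the earlier transcripts.
Conditioning on those transcripts and summing over $j$ gives
$\cI_l(u)\lesssim M$. The information in the data gives $\cI_l(u)\lesssim N2^l$.

Let $l$ be the integer part of $\lambda(\alpha)\wedge(\log N)/(2\alpha+1)$, and
take $b^2=c_02^{-l(2\alpha+1)}$. Then $f_u\in\cB^\alpha$ and
$M\wedge N2^l\asymp2^{l(2\alpha+2)}$. The right side of \eqref{eq:vT} is
therefore at least $c2^{-2\alpha l}\asymp\rho_1^2(\alpha)$.
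\end{proof}

\section{Discussion}\label{sec:disc}

The logarithmic cost of private adaptation in $L_2$ arises when servers must
spend their budget without knowing where the signal is. Either interaction or a
large enough local sample removes it. The relevant local threshold is that of
non-private testing, because a server can use a test without revealing its
outcome.

Our results concern the global risk with $\alpha_{\min}>1/2$, $p\ge2$ and
$\eps\le1$. We make no claim about the pointwise risk, which is also studied in
\cite{CCV}. For much rougher densities, the relevant number of coefficients can
exceed $n$ even when a local test exists. We do not know the one-shot cost in
that case. Sharp constants and servers with unequal sample sizes or budgets are
also open.

\appendix

\section{Proofs of the upper bounds}\label{app:upper}

\subsection{Aggregation and the sequential protocol}

For vectors $y,\mu$ and $t>0$,
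\begin{equation}\label{eq:thr}
\big\|y\one\{\|y\|>t\}-\mu\big\|^2\lesssim(\|\mu\|^2\wedge t^2)+\|y-\mu\|^6/t^4.
\end{equation}
Indeed, if $\|y-\mu\|>t/2$, the error is at most $3\|y-\mu\|$. Otherwise there
are two cases. If $y$ is kept, the error is at most $t/2\le\|\mu\|$. If it is
not, the error is $\|\mu\|\le3t/2$.

\begin{proof}[Proof of Lemma~\ref{lem:agg}]
The space $F_l$ is independent of $V$ and has dimension at most five. So
\eqref{eq:moment} gives $\E\|\Pi_l(V_l-f_l)\|^6\lesssim v_l^3$. By Pythagoras and
\eqref{eq:thr} with $\mu=\Pi_lf_l$,
\[
\E\|\hat f_l-f_l\|^2\lesssim\Delta_l+(\|f_l\|^2\wedge\tau_l)+v_l^3/\tau_l^2
\qquad(l\le L^*).
\]
The last terms sum to at most
$\sum_l(1+l)^{12}8^{-l}\tau_l\lesssim\tau_0\le\tau_\lambda$. For $l\le\lambda$
use $\sum_{l\le\lambda}\tau_l\lesssim\tau_\lambda$. For $l>\lambda$ use
$\Delta_l\le\|f_l\|^2$ and \eqref{eq:class}, which also bounds the levels above
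$L^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flags}]
For $h\ge\lambda$ we have $\|f_h\|^2\lesssim\tau_\lambda\le2^{\lambda-h}\tau_h$.
Hence $\|f_h\|^2\le\tau_h$ for $h\ge\lambda+C$. Minkowski's inequality gives
\[
(\E S_l^4)^{1/4}\le\lambda-l+C+C\sum_h2^{-g_h/8},
\]
which proves (a).

For (b), let $\bar w$ be the batch average of the weights at level $l$. Given the
flags, $Y_l$ has mean $\bar wf_l$ and total variance at most $C\tau_l$. By
convexity of $x\mapsto x^{-2}$,
\[
\E\|Y_l/\bar w-f_l\|^2\lesssim\tau_l\E\bar w^{-2}
\le\tau_l\E(\theta_l+g_l^{-2})^{-2}
\le\tau_l\{g_l^4\P(\pi_l=0)+\E(1+S_l)^4\}.
\]
The first term in braces is bounded, and (a) controls the second.
\end{proof}

We shall use twice that independent vectors $A,A'$ with common mean $\mu$ and
covariance $\Sigma$ satisfy
\begin{equation}\label{eq:ip}
\E\langle A,A'\rangle=\|\mu\|^2,\qquad
\Var\langle A,A'\rangle=2\mu^\top\Sigma\mu+\operatorname{tr}\Sigma^2.
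\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:seq}(i)]
By \eqref{eq:moment}, \eqref{eq:ip} and $g_l\le1+l$, the statistic
$\langle V_l',V_l''\rangle$ has mean $\|f_l\|^2$ and variance at most
\[
C(v_l\|f_l\|^2+2^lv_l^2)\lesssim2^{-g_l/2}\tau_l(\|f_l\|^2+\tau_l).
\]
By Chebyshev's inequality, the flags are conservative and detect every level with
$\|f_l\|^2\ge4\tau_l$.

Take $\lambda=\lambda(\alpha)\wedge(\log N)/(2\alpha+1)$, so that
$2^{-2\alpha\lambda}\asymp\tau_\lambda\asymp\rho_1^2(\alpha)$. For $l\le\lambda$
we have $\Delta_l\lesssim(1+\lambda-l)^4\tau_l$. This is trivial if
$\|f_l\|^2<4\tau_l$, and otherwise it is Lemma~\ref{lem:flags}(b). These bounds
sum to $O(\tau_\lambda)$, and Lemma~\ref{lem:agg} finishes the proof.
\end{proof}

\subsection{The local tests}

Clipping introduces a bias, which the following lemma controls.

\begin{lemma}\label{lem:clip}
Let $Z$ be the mean of $\asymp n$ independent copies of a centred variable $\eta$
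with $\E\eta^2\lesssim1$ and $|\eta|\le\beta$. Let $G(x)=\E\chi_l(x+Z)$. Then
\[
|G(0)|\lesssim\beta/n,\qquad0\le G'\le1,\qquad
G'\gtrsim1\text{ on }[-a_l,a_l],\qquad 1-G'(x)\lesssim(x^2+1/n)/a_l^2.
\]
\end{lemma}

\begin{proof}
Since $\chi_l$ is odd, $2G(0)=\E\chi_l(Z)-\E\chi_l(-Z)$. Following Lindeberg,
change the signs of the summands one at a time. The variables $\eta$ and $-\eta$
have the same first two moments, and $|\chi_l'''|\le2/a_l^2\le2n$. By Taylor's
theorem, each step changes the expectation by at most
$Cn\,\E|\eta|^3/n^3\lesssim\beta/n^2$. This proves the first bound.

Next, $G'(x)=1-\E\tanh^2((x+Z)/a_l)$ and $\E Z^2\lesssim1/n\le a_l^2$. So
$|Z|\le Ca_l$ with probability at least $1/2$, which gives the lower bound on
$G'$. The last bound follows from $\tanh^2y\le y^2$.
\end{proof}

From $\tau_l\ge4^l/M$ we obtain the margin that makes local testing possible:
\begin{equation}\label{eq:margin}
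\frac{2^{l/2}}{n\tau_l}\le2^{-3(l-\ell_2)/2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
The function $\chi_l$ is $1$-Lipschitz and bounded by $a_l$, and
$\|\Psi_l(x)\|_1\lesssim2^{l/2}$. This gives the sensitivity of $W_l$. The flag
\eqref{eq:announced} is thus $Cg_l^{-2}\eps$-private, and these budgets sum to
$C\eps$.

\emph{Mean.} Let $A=(\chi_l(\bar\Psi_{lk}'))_k$ have mean $\mu$ and covariance
$\Sigma$. Lemma~\ref{lem:clip} with $\beta\asymp2^{l/2}$ gives
\[
c(|f_{lk}|\wedge a_l)-C2^{l/2}/n\le|\mu_k|\le|f_{lk}|+C2^{l/2}/n.
\]
Since $M\le n^2$, we have $4^l/n^2\le\tau_l$. Summing squares,
\begin{equation}\label{eq:mean}
c\,\cE_l-C\tau_l\le\E W_l=\|\mu\|^2\le2\|f_l\|^2+C\tau_l.
\end{equation}

\emph{Variance.} For a unit vector $e$, the Efron--Stein inequality and the
bounded overlap of the supports give
\[
\Var\langle e,A\rangle\lesssim\frac1n\E\Big(\sum_k|e_k\psi_{lk}(X)|\Big)^2
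\lesssim\frac1n\sum_ke_k^2\,\E\psi_{lk}(X)^2\lesssim\frac1n.
\]
As $l\ge\ell_2$, we have $g_l\le1+l-\ell_2$. By \eqref{eq:ip} and
\eqref{eq:margin},
\[
\Var W_l\lesssim\frac{\E W_l}n+\frac{2^l}{n^2}
\lesssim2^{-g_l}\tau_l(\E W_l+\tau_l).
\]
For $l\in\cL_{\rm a}$, the variance of the noise in \eqref{eq:announced}, divided
by $\tau_l^2$, is of order
\[
g_l^{2r+4}\,\frac{2^l/n+\tau_l}{n^2\eps^2\tau_l^2}
\le g_l^{2r+4}\Big(\frac{m\cdot mn\eps^2}{8^l}+\frac m{4^l}\Big)
\le2g_l^{2r+4}2^{-3(l-\ell_3)/2}\lesssim2^{-g_l}.
\]
Here we used $mn\eps^2\le2^{3l/2}$ and $g_l\le1+l-\ell_3$.

By \eqref{eq:mean}, we can choose $\Gamma$ so that $\E W_l\le(\Gamma-1)\tau_l$
when $\|f_l\|^2\le\tau_l$. We can then choose $\Gamma'$ so that
$\E W_l\ge2(\Gamma+1)\tau_l$ when $\cE_l\ge\Gamma'\tau_l$. Chebyshev's inequality
gives both assertions for both flag vectors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
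\emph{Privacy.} Fix the signs. We show that one observation changes the vector
$(\theta_l\chi_l(t_l))_l$ by $O(1/n)$ in $\ell_1$. An observation in the third
part changes each $t_l$ by $O(1/n)$, and $\sum_l\theta_l\le2$, so this case is
immediate.

An observation in the first two parts changes each $\pi_h$ by at most
$Ca_h2^{h/2}/(n\tau_h)$. The flag $\pi_h$ affects only the weights $\theta_l$
with $l\le h$, and everywhere on $[0,1]^{\cL_{\rm h}}$,
\[
\sum_{l\le h}\Big|\frac{\partial\theta_l}{\partial\pi_h}\Big|
\le1+2\sum_{l<h}\frac{\pi_l}{(1+S_l)^3}\le5.
\]
Put $\bar g_h=1+h-(\ell_2\vee0)$. For $l\le h$ in $\cL_{\rm h}$ we have
$g_l\le\bar g_h$ and $\sigma_l\le\sigma_h$. Hence
$|\chi_l|\le a_l\le\bar g_h^{\,r}\sigma_h$. By \eqref{eq:margin}, the total
change is at most a constant times
\[
\sum_{h\in\cL_{\rm h}}\bar g_h^{\,2r}\frac{\sigma_h^22^{h/2}}{n\tau_h}
=\frac1n\sum_{h\in\cL_{\rm h}}\bar g_h^{\,2r}
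\Big(\frac{2^{h/2}}{n\tau_h}+2^{-h/2}\Big)
\lesssim\frac1n\sum_{h\in\cL_{\rm h}}\bar g_h^{\,2r}2^{-\bar g_h/2}
\lesssim\frac1n.
\]

\emph{Bias.} The weight $\theta_l$ is independent of $(t_l,\zeta_l)$. So
$\E H_l=(\E\theta_l)\tilde f_l$, where
$\tilde f_l=2^{l/2}\E[\chi_l(t_l)\zeta_l]$. Put
$x=2^{-l/2}\langle\zeta_l,f_l\rangle$, so that $f_l=2^{l/2}\E[x\zeta_l]$. Given
$\zeta_l$, we have $t_l=x+Z$ with $Z$ as in Lemma~\ref{lem:clip} and
$\beta\asymp1$. Thus
\[
\big|\E[\chi_l(t_l)\mid\zeta_l]-x\big|\lesssim\frac1n+\frac{|x|(x^2+1/n)}{a_l^2}.
\]
The coordinates of $\zeta_l$ are orthonormal random variables. Moreover
$\E x^2\le\varrho2^{-l}\tau_l\le\varrho\sigma_l^2$, and
$\E x^6\lesssim(\E x^2)^3$ by Khintchine's inequality. Bessel's inequality and
$M\le n^2$ now give
\[
\|\tilde f_l-f_l\|^2\lesssim\frac{2^l}{n^2}
+\frac{2^l(\E x^6+n^{-2}\E x^2)}{a_l^4}
\lesssim\tau_l(1+\varrho^3g_l^{-4r}).
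\]

\emph{Variance.} From $\ell_2\le l<\ell_3$ we get $n\eps^2<1$ and $m>2^{3l/2}$.
Also $|\theta_l\chi_l(t_l)|\le|t_l|$. Therefore
\[
\E\|H_l-\E H_l\|^2\lesssim\frac{4^l}m\E Q_l^2
\lesssim\frac{4^l}m\Big(\frac1n+2^{-l}\|f_l\|^2+\frac1{n^2\eps^2}\Big)
\lesssim\tau_l(1+\varrho2^{-l/2}).
\]
The lemma follows by comparing $f_l$ with $H_l/\E\theta_l$, since
$\E\theta_l\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}(i)}

Let $f\in\cB^\alpha$. The candidates $U_l$, $\check U_l$ and $B_l$ give,
respectively,
\begin{align}
\Delta_l&\lesssim2^l/N+g_l^44^l/M&&\text{for all }l,\label{eq:U}\\
\Delta_l&\lesssim\cE_l+\tau_l&&\text{for all }l,\label{eq:Ucheck}\\
\Delta_l&\lesssim K\tau_l&&\text{for }\lambda_-\le l\le\lambda_+.\label{eq:B}
\end{align}
For \eqref{eq:Ucheck}, apply \eqref{eq:thr} to each coordinate and note that
$v_l^3/a_l^4\le g_l^{12-4r}2^{-l}\tau_l\le2^{-l}\tau_l$. Note also that
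$4^l/M=2^{l-\ell_1}2^l/N$. We apply Lemma~\ref{lem:agg} in three cases.

\emph{Case 1: $\lambda(\alpha)\le\ell_1$.} Take $\lambda=(\log N)/(2\alpha+1)$,
which is at most $\lambda(\alpha)$ in this case. For $l\le\lambda$ we have
$g_l\le1+\ell_1-l$, so \eqref{eq:U} gives $\Delta_l\lesssim2^l/N$. The risk is
$O(N^{-2\alpha/(2\alpha+1)})$.

\emph{Case 2: $\ell_1<\lambda(\alpha)<\ell_2$.} Here $\alpha$ is blind and
$\lambda_-\le\lambda(\alpha)\le\lambda_+$. Take $\lambda=\log(M/K)/(2\alpha+2)$,
so that
\[
2^{-2\alpha\lambda}=K4^\lambda/M=(M/K)^{-\alpha/(\alpha+1)}.
\]
This quantity also bounds $2^\lambda/N$, because
$2^\lambda/N\le2^{\lambda(\alpha)}/N\le4^{\lambda(\alpha)}/M$. For
$\lambda_-\le l\le\lambda$, \eqref{eq:B} gives $\Delta_l\lesssim K4^l/M$. For the
remaining $l\le\lambda$, use \eqref{eq:U} with
$g_l\le1+\lambda_--l\le1+\log K+\lambda-l$. Altogether,
\[
\sum_{l\le\lambda}\Delta_l\lesssim\frac{2^\lambda}N
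+\big\{K+(1+\log K)^4\big\}\frac{4^\lambda}M\lesssim\rho_K^2(\alpha).
\]

\emph{Case 3: $\lambda(\alpha)>\ell_1$ and $\lambda(\alpha)\ge\ell_2$.} Then
$(M/n)^{2/3}\le M^{1/3}$. Hence $M\le n^2$, and the fourth and fifth batches are
in use. Take $\lambda=\lambda(\alpha)$, so that
$2^{-2\alpha\lambda}\asymp\tau_\lambda\asymp\rho_1^2(\alpha)$. For
$l<\ell_1\vee\ell_2$ we have $g_l\le1+\lambda-l$, so by \eqref{eq:U} these levels
contribute $O(\tau_\lambda)$. For $\ell_1\vee\ell_2\le l\le\lambda$ we claim that
\begin{equation}\label{eq:claim}
\Delta_l\lesssim2^{\lambda-l}\tau_l.
\end{equation}
Since $\tau_l\asymp4^l/M$ on these levels, the claim gives a total of
$O(\tau_\lambda)$ and completes the proof.

If $\cE_l<\Gamma'\tau_l$, then \eqref{eq:claim} follows from \eqref{eq:Ucheck}.
If $g_l^4\le2^{\lambda-l}$, or if $g_l$ is below a large constant, it follows
from \eqref{eq:U}. Assume that none of these holds. By Lemma~\ref{lem:tests}, the
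level $l$ is detected. If $l\in\cL_{\rm a}$, Lemma~\ref{lem:flags}(b) gives
$\Delta_l\lesssim(1+\lambda-l)^4\tau_l$, which implies \eqref{eq:claim}.

Finally let $l\in\cL_{\rm h}$. By \eqref{eq:class},
\[
\varrho\lesssim2^{(2\alpha+2)(\lambda-l)}\le g_l^{8(\alpha_{\max}+1)}=g_l^{4r/3}.
\]
So $\varrho^3g_l^{-4r}\lesssim1$, and $\varrho2^{-l/2}\lesssim1$ because
$g_l\le1+l$. Since $g_l$ is large, $\P(\pi_l=1)\ge1/2$. Markov's inequality gives
$\P(S_l\le4\E S_l)\ge3/4$. With Lemma~\ref{lem:flags}(a),
\[
\E\theta_l\ge\tfrac14(1+4\E S_l)^{-2}\gtrsim(1+\lambda-l)^{-2}.
\]
Lemma~\ref{lem:hidden} now yields $\Delta_l\lesssim(1+\lambda-l)^4\tau_l$, and
\eqref{eq:claim} follows. \qed

\section{Proof of the information bound}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
Write $\kk_i(t\mid y,z)$ for the probability of the output $t$ when $X_i=y$ and
$X_{-i}=z$. Put $\bar\kk_i(t\mid z)=\int_0^1\kk_i(t\mid y,z)\,dy$. Decompose
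\[
\kk_i=\bar\kk_i(1+\gamma_i)+\eta_i,
\]
where the first term is $\kk_i$ clipped to the interval
$[e^{-\eps}\bar\kk_i,e^\eps\bar\kk_i]$, and $\gamma_i=0$ where $\bar\kk_i=0$.
Then $|\gamma_i|\le2\eps$ and $|\eta_i|\le\kk_i+\bar\kk_i$.

Fix $y$ and $z$. Apply the privacy inequality to the sets $\{t:\eta_i>0\}$ and
$\{t:\eta_i<0\}$, and integrate over the value that replaces $y$. This gives
$\sum_t|\eta_i(t,y,z)|\le2\delta$. Define
\[
J_{l,i}(z)=\sum_t\bar\kk_i(t\mid z)
\Big\|\int_0^1\gamma_i(t,y,z)\Psi_l(y)\,dy\Big\|^2.
\]
Bessel's inequality gives $\sum_lJ_{l,i}(z)\le4\eps^2$.

Let $\qq(t)$ be the probability of $t$ under $f_u$. Outputs with $\qq(t)=0$ have
probability zero for all $u$ and can be discarded. Let
$s(t)=\nabla_u\qq(t)/\qq(t)$ and $\cI=\sum_t\qq(t)\|s(t)\|^2$. Write $\E_z$ for
expectation over $z\sim f_u^{\otimes(n-1)}$. Since $f_u\ge1/2$, we have
$\E_z\bar\kk_i(t\mid z)\le2\qq(t)$ and $\|s(t)\|\lesssim n2^{l/2}$.
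Differentiating the product density and using $\int\Psi_l=0$, we find
\[
\nabla_u\qq(t)=\sum_i\E_z\Big[\bar\kk_i\int\gamma_i\Psi_l\,dy\Big]
+\sum_i\E_z\int\eta_i\Psi_l\,dy.
\]
Accordingly $\cI=\sum_t\langle s(t),\nabla_u\qq(t)\rangle=\cI'+\cI''$. By
Cauchy--Schwarz,
\begin{align*}
|\cI'|^2&\le2\cI\cdot n\sum_i\E_zJ_{l,i}(z),\\
|\cI''|^2&\le2n\delta\sum_i\E_z\int\sum_t(\kk_i+\bar\kk_i)
\langle s(t),\Psi_l(y)\rangle^2\,dy\\
&\le4n\delta\Big\{n\cI+\E_u\sum_i\langle s(T),\Psi_l(X_i)\rangle^2\Big\}.
\end{align*}
In the last step we used orthonormality for the $\bar\kk_i$ term and $f_u\ge1/2$
for the $\kk_i$ term.

Let $N_k$ be the number of the server's observations in the support of
$\psi_{lk}$. Bounded overlap gives
\[
\sum_i\langle s(T),\Psi_l(X_i)\rangle^2\lesssim2^l\|s(T)\|^2\max_kN_k.
\]
Each $N_k$ is binomial with mean $O(n2^{-l})$, and $2^l\le N$. By Bernstein's
inequality and a union bound, $\max_kN_k\lesssim n2^{-l}+\log N$ outside an event
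of probability $N^{-7}$. On that event the display is at most
$Cn^34^l\le CN^5$. Hence
\[
|\cI''|^2\lesssim n\delta(n+2^l\log N)\,\cI+n\delta/N^2.
\]
Combining the two bounds, and using $\sqrt{n\delta}/N\le n\delta+1/N$, we obtain
\[
\cI\lesssim\sqrt{\cI\Big\{n\sum_i\E_zJ_{l,i}(z)+n\delta(n+2^l\log N)\Big\}}
+n\delta+\frac1N.
\]
Solving this inequality for $\cI$ proves the lemma.
\end{proof}

\end{document}
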